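# A heat kernel proof of boundedness for one dimensional reaction-diffusion systems with mass dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Kostianko, Sun, Tang and Zelik proved that one dimensional reaction-diffusion systems with mass dissipation and a cubic intermediate sum condition have global, uniformly bounded solutions. We give a short proof which needs, besides local existence, only Duhamel's formula and the second derivative of the Gaussian. A monotonicity formula shows that mass does not concentrate. A direct estimate then gives $M\le CM^{\mu}(\log M)^{m-1}$, with $\mu<1$, for the supremum $M$ of the solution. No Hölder regularity theory, interpolation inequality, energy functional or bootstrap is used. The proof also gives an explicit range of super-cubic orders and extends to systems with mass control.

**Classification AMS 2010:** 35A01, 35B45, 35K08, 35K57.

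## 1. Introduction and main results

### 1.1. Problem setting and main result

On the interval $\Omega=(0,L)$, consider the system

$$
\begin{cases}
\partial_tu_i-d_i\partial_{xx}u_i=f_i(x,t,u), & x\in\Omega,\ t>0,\\
\partial_xu_i(0,t)=\partial_xu_i(L,t)=0, & t>0,\\
u_i(x,0)=u_{i,0}(x), & x\in\Omega,
\end{cases}
\tag{1.1}
$$

for $u=(u_1,\dots,u_m)$, with constants $d_i>0$. The following conditions are understood for all $(x,t,u)\in\Omega\times\mathbb R_+\times\mathbb R_+^m$.

- **(A1)** Each $f_i$ is locally Lipschitz in $u$, uniformly in $(x,t)$, and $f_i(x,t,u)\ge0$ whenever $u_i=0$.
- **(A2)** (Mass dissipation.) $\sum_{i=1}^mf_i(x,t,u)\le0$.
- **(A3)** (Intermediate sums of order $r\ge1$.) There are numbers $a_{kj}\ge0$, $1\le j\le k\le m-1$, with $a_{kk}>0$, such that
$$\sum_{j=1}^ka_{kj}f_j(x,t,u)\le C\Big(1+\sum_{j=1}^mu_j\Big)^r,\qquad k=1,\dots,m-1.$$
- **(A4)** (Polynomial upper bound.) For some $\ell>0$, which may be arbitrarily large, $f_i(x,t,u)\le C\big(1+\sum_{j=1}^m u_j^\ell\big)$ for all $i$.

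Throughout, we write

$$d=\min_id_i,\qquad D=\max_id_i,\qquad \alpha=\frac{D-d}{2D}\in\Big[0,\frac12\Big).$$

**Theorem 1.1 (Mass dissipation).** *Assume (A1)–(A4) with $r\le3$ or, more generally, with*

$$\alpha(r-1)<1.\tag{1.2}$$

*Then for every non-negative $u_0\in L^\infty(\Omega)^m$, system (1.1) has a unique global classical solution, and*

$$\sup_{t>0}\,\max_{i}\|u_i(t)\|_{L^\infty(\Omega)}<\infty.\tag{1.3}$$

The case $r\le3$ is the main theorem of Yang, Kostianko, Sun, Tang and Zelik [16, Theorem 1.1]. Condition (1.2) reads $r<3+\frac{2d}{D-d}$, and is no restriction when $D=d$. The additional range requires no additional argument.

**Theorem 1.2 (Mass control).** *In Theorem 1.1, replace (A2) by*

$$\sum_{i=1}^m\beta_if_i(x,t,u)\le k_0+k_1\sum_{i=1}^mu_i,\tag{1.4}$$

*where $\beta_i>0$, $k_0\ge0$ and $k_1\in\mathbb R$. Then (1.1) still has a unique global classical solution. It satisfies (1.3) if $k_0=k_1=0$ or if $k_1<0$.*

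This contains [16, Theorems 1.3 and 1.4], where the admissible excess of $r$ over $3$ is not explicit.

### 1.2. State of the art

Solutions can blow up under (A1) and (A2) alone [12]; see [11] for a survey. Triangular systems and intermediate sums were treated by $L^p$ duality in [7, 10]. In one dimension, the bound on the total mass suffices for $r<3$ [5, 10]. Cubic nonlinearities with an entropy inequality were handled in [6, 14]. The paper [13] covers cubic nonlinearities without entropy, and cubic intermediate sums with entropy. That last entropy assumption was removed in [16].

The proof in [16] is the only earlier one we know. After a reduction to mass conservation, it has four stages.

1. A Morrey bound is derived from an $L^2$ duality estimate and from a Hölder estimate, taken from [13], for a parabolic equation with a rough coefficient.
2. A Gagliardo–Nirenberg inequality involving the Morrey norm is proved.
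3. The energy functional of [5] gives a bound in $L^\infty_tL^2_x$.
4. A regularity criterion from [5] turns this into a bound in $L^\infty$.

None of these results is used here. A recent short proof in a related setting [2] concerns the quadratic four-species system and relies on its entropy, so it does not cover Theorem 1.1.

### 1.3. Key ideas

We average the solution against a backward heat kernel, twice.

*The first average uses the largest diffusion coefficient $D$.* Apply it to $z=\sum_iu_i$. The errors caused by unequal diffusion have coefficients $d_i-D\le0$, so a lower bound on the second derivative of the kernel controls them. As a result, heat averages of $z$ at time scale $\tau$ are $O(\tau^{-\alpha})$. The total mass alone would give $O(\tau^{-1/2})$.

*The second average uses $d_k$.* Apply it to the $k$-th intermediate sum. The error from $u_k$ vanishes, and the errors from $u_1,\dots,u_{k-1}$ diverge only logarithmically in time. Condition (A4) lets us stop just short of the divergence, at the price of a factor $\log M$. The power gained from $\alpha<1/2$ absorbs all these logarithms.

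Both steps have antecedents. The strategy of proving non-concentration first is due to [16]. The kernel inequality in the first step is a simple case of the Li–Yau inequality [9]. Our use of it is the dual form of the Gaussian barrier for Pucci's equation, which appears with the corresponding exponent in Armstrong and Trokhimtchouk [1, Section 3].

The second step is a sup-norm counterpart of the induction over components in [7, 10]. For two species and a reaction term of one sign, Douaifia and Abdelmalek [3] also cut off a short final time interval to obtain a logarithmic sup-norm estimate; see also [15]. Concluding from a sublinear inequality for the supremum is familiar from [4, 8].

### 1.4. Application

For the reversible reaction $pA+qB\rightleftharpoons nC$ with positive integers $p,q,n$, mass action kinetics with unit rates gives

$$(f_1,f_2,f_3)=(p,q,-n)\,(u_3^n-u_1^pu_2^q).$$

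Here (A3) holds with $r=n$, and (1.4) holds with $\beta=(n,n,p+q)$ and $k_0=k_1=0$. Solutions are therefore global and uniformly bounded, for all $p$ and $q$, whenever $(n-3)D<(n-1)d$. This is automatic for $n\le3$. For $n=4$ it means $D<3d$.

**Organisation of the paper.** Section 2 recalls local existence and two facts about the heat semigroup. Section 3 proves non-concentration. Theorem 1.1 is proved in Section 4, and Theorem 1.2 in Section 5.

## 2. Preliminaries

### 2.1. Local solutions

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The Neumann heat semigroup on $\Omega$ is

$$S(t)v=G_t*\tilde v,\qquad G_t(y)=(4\pi t)^{-1/2}e^{-y^2/(4t)},$$

where $\tilde v$ is the even, $2L$-periodic extension of $v$. It preserves order, constants and integrals over $\Omega$, and $\partial_tS(t)v=\partial_{xx}S(t)v$. We abbreviate $f_i(s)=f_i(\cdot,s,u(\cdot,s))$.

The only result we quote is the standard local theory; see [10] or [11, Section 1].

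**Theorem 2.1 (Local existence).** *Assume (A1) and (A4), and let $0\le u_0\in L^\infty(\Omega)^m$. Then (1.1) has a unique classical solution on a maximal interval $[0,T_{\max})$. It is non-negative, bounded on $\Omega\times[0,T]$ for each $T<T_{\max}$, and satisfies*

$$u_i(t)=S(d_i(t-s))u_i(s)+\int_s^tS(d_i(t-\sigma))f_i(\sigma)\,d\sigma,\qquad 0\le s<t<T_{\max}.\tag{2.1}$$

*If $u$ is bounded on $\Omega\times[0,T_{\max})$, then $T_{\max}=\infty$.*

As usual, the word "classical" presupposes some regularity of $f$ in $(x,t)$. Our estimates use only (2.1), so they apply equally to the mild solution when $f$ is merely measurable in $(x,t)$.

### 2.2. Auxiliary lemmas

**Lemma 2.2.** *For $0\le v\in L^\infty(\Omega)$ and $t>0$, we have $\|S(t)v\|_\infty\le C(t,L)\|v\|_1$ and*

$$-\frac{S(t)v}{2t}\le\partial_{xx}S(t)v\le\frac{\|v\|_\infty}{2t}.\tag{2.2}$$

*In particular, $|\partial_{xx}S(t)v|\le\|v\|_\infty/(2t)$.*

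*Proof.* The kernel of $S(t)$ is $\sum_{n\in\mathbb Z}[G_t(x-y+2nL)+G_t(x+y+2nL)]$. It is bounded on $[0,L]^2$, which gives the first claim. Inequality (2.2) follows from

$$G_t''(y)=\frac{y^2}{4t^2}G_t(y)-\frac1{2t}G_t(y),\qquad\int_{\mathbb R}\frac{y^2}{4t^2}G_t(y)\,dy=\frac1{2t}.\qquad\square$$

**Lemma 2.3.** *Fix $b>0$ and $t>0$. At each point of $\overline\Omega$, the function $s\mapsto S(b(t-s))u_j(s)$ is locally Lipschitz on $[0,\min\{t,T_{\max}\})$, and for almost every $s$,*

$$\frac{d}{ds}\,S(b(t-s))u_j(s)=S(b(t-s))f_j(s)+(d_j-b)\,\partial_{xx}S(b(t-s))u_j(s).\tag{2.3}$$

*Proof.* By (2.1),

$$S(b(t-s))u_j(s)=S\big(b(t-s)+d_js\big)u_{j,0}+\int_0^sS\big(b(t-s)+d_j(s-\sigma)\big)f_j(\sigma)\,d\sigma.$$

All arguments of $S$ are at least $b(t-s)>0$, and $f_j$ is bounded on compact subintervals of $[0,T_{\max})$. We may therefore differentiate in $s$, which gives (2.3). $\square$

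## 3. The non-concentration bound

Let $z=\sum_{i=1}^mu_i$ and $z_0=z(0)$. Summing (2.1) over $i$, integrating over $\Omega$ and using (A2), we get

$$\|z(t)\|_1\le\|z_0\|_1,\qquad 0\le t<T_{\max}.\tag{3.1}$$

**Proposition 3.1.** *Under (A2), there is a constant $K$, depending only on $L$, $d$, $D$ and $\|z_0\|_\infty$, such that*

$$\|S(\theta)z(s)\|_\infty\le K\theta^{-\alpha}\qquad\text{for all }0<\theta\le D,\quad 0\le s<T_{\max}.\tag{3.2}$$

*Proof.* Fix $x\in\overline\Omega$, put $t=s+\theta/D$, and define

$$F(\sigma)=\big[S(D(t-\sigma))z(\sigma)\big](x),\qquad0\le\sigma\le s.$$

Sum (2.3) over $j$ with $b=D$. By (A2) and the lower bound in (2.2),

$$F'(\sigma)\le\sum_{j=1}^m\frac{D-d_j}{2D(t-\sigma)}\big[S(D(t-\sigma))u_j(\sigma)\big](x)\le\frac{\alpha}{t-\sigma}F(\sigma).\tag{3.3}$$

Hence $(t-\sigma)^\alpha F(\sigma)$ is non-increasing. Let $\sigma_0=\max\{t-1,0\}$. Since $\sigma_0\le s$ and $t-\sigma_0\le1$,

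$$(\theta/D)^\alpha\,[S(\theta)z(s)](x)=(t-s)^\alpha F(s)\le F(\sigma_0).$$

If $t\le1$, then $F(\sigma_0)=F(0)\le\|z_0\|_\infty$. If $t>1$, then Lemma 2.2 and (3.1) give

$$F(\sigma_0)=[S(D)z(t-1)](x)\le C(D,L)\|z_0\|_1.\qquad\square$$

**Remark 3.2.** Since $G_{\varepsilon^2}\ge c/\varepsilon$ on $[-\varepsilon,\varepsilon]$, taking $\theta=\varepsilon^2\le D$ in (3.2) gives

$$\int_{\Omega\cap[x-\varepsilon,x+\varepsilon]}z(y,s)\,dy\le C\varepsilon^{1-2\alpha}=C\varepsilon^{d/D}.$$

For larger $\varepsilon$ the same bound follows from (3.1). This is the Morrey estimate of [16, Proposition 3.1], with the explicit exponent $d/D$. We will only need the form (3.2).

## 4. Proof of Theorem 1.1

Since $\alpha<1/2$, every $r\le3$ satisfies (1.2). By (A2), the inequality in (A3) also holds for $k=m$, with $a_{mj}=1$. Dividing each row by its diagonal entry, we may assume that $a_{kk}=1$ for all $k$. We may also assume $\ell\ge r$.

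Fix $T\in(0,T_{\max})$ and set

$$M_k=\sup_{0\le t\le T}\|u_k(t)\|_\infty,\qquad M=e+\sum_{k=1}^mM_k.$$

Below, $C$ depends only on $L$, $m$, the $d_i$, $\|z_0\|_\infty$ and the constants in (A3) and (A4). In particular, it is independent of $T$ and $M$. On $\Omega\times(0,T]$ we have

$$\sum_{j\le k}a_{kj}f_j\le CM^r,\qquad f_k\le CM^\ell,\qquad k=1,\dots,m.\tag{4.1}$$

Define two time scales and an exponent by

$$\tau=M^{-r/(1+\alpha)},\qquad h=M^{-\ell},\qquad\mu=\frac{\alpha r}{1+\alpha}.$$

Condition (1.2) says exactly that $\mu<1$. Moreover,

$$0<h\le\tau\le1,\qquad\tau^{-\alpha}=\tau M^r=M^\mu,\qquad\log(\tau/h)\le\ell\log M.\tag{4.2}$$

We claim that

$$M_k\le CM^\mu+C\log M\sum_{j<k}M_j,\qquad k=1,\dots,m.\tag{4.3}$$

Fix $k$, $x\in\overline\Omega$ and $t\in(0,T]$. If $t\le h$, then (2.1) and (4.1) give $u_k(x,t)\le\|z_0\|_\infty+ChM^\ell\le C$. Suppose now that $t>h$. Put $s_0=\max\{t-\tau,0\}$ and

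$$H(s)=\Big[S(d_k(t-s))\sum_{j\le k}a_{kj}u_j(s)\Big](x),\qquad s_0\le s\le t-h.$$

*At the left endpoint.* If $t\ge\tau$, Proposition 3.1 gives $H(s_0)\le C\|S(d_k\tau)z(s_0)\|_\infty\le C\tau^{-\alpha}$. If $t<\tau$, then $H(s_0)=H(0)\le C\|z_0\|_\infty$. In both cases,

$$H(s_0)\le CM^\mu.\tag{4.4}$$

*Between the endpoints.* Apply (2.3) with $b=d_k$. The second derivative term for $j=k$ vanishes, so (4.1) and Lemma 2.2 give

$$H'(s)\le CM^r+\sum_{j<k}a_{kj}\frac{|d_j-d_k|}{2d_k(t-s)}\,M_j.$$

Here $h\le t-s\le\tau$. Integrating and using (4.2), we obtain

$$H(t-h)-H(s_0)\le C\tau M^r+C\log\frac\tau h\sum_{j<k}M_j\le CM^\mu+C\log M\sum_{j<k}M_j.\tag{4.5}$$

*At the right endpoint.* Use (2.1) on $[t-h,t]$ and the second bound in (4.1). Since $a_{kk}=1$ and $a_{kj}u_j\ge0$,

$$u_k(x,t)\le[S(d_kh)u_k(t-h)](x)+ChM^\ell\le H(t-h)+C.\tag{4.6}$$

As $u_k\ge0$, the bounds (4.4)–(4.6) prove (4.3).

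Since $\log M\ge1$, induction on $k$ in (4.3) gives $M_k\le CM^\mu(\log M)^{k-1}$. Summing over $k$,

$$M\le CM^\mu(\log M)^{m-1}.$$

Because $\mu<1$, this bounds $M$ by a constant independent of $T$. By Theorem 2.1, $T_{\max}=\infty$, and (1.3) follows. Uniqueness is part of Theorem 2.1. $\square$

## 5. Extensions

*Proof of Theorem 1.2.* Now let $z=\sum_i\beta_iu_i$ and $\kappa=\max_i(k_1/\beta_i)$. Then $\kappa$ has the sign of $k_1$, and (1.4) gives $\sum_i\beta_if_i\le k_0+\kappa z$. Thus

$$\frac{d}{dt}\|z\|_1\le k_0L+\kappa\|z\|_1.$$

Consequently $N=\sup_{t<T_{\max}}\|z(t)\|_1$ is finite if $T_{\max}<\infty$, if $k_0=k_1=0$, or if $k_1<0$. By Theorem 2.1, it suffices to show that $u$ is bounded on $\Omega\times[0,T_{\max})$ whenever $N<\infty$.

Repeat the proof of Proposition 3.1 with this $z$. The right-hand side of (3.3) gains the term $k_0+\kappa F$. Since $t-\sigma\le1$ on $[\sigma_0,s]$, the function $W(\sigma)=(t-\sigma)^\alpha F(\sigma)$ satisfies $W'\le k_0+|\kappa|W$ there. This interval has length at most one, so

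$$W(s)\le e^{|\kappa|}\big(F(\sigma_0)+k_0\big)\le C\big(\|z_0\|_\infty+N+k_0\big).$$

Hence (3.2) holds, with $K$ depending also on $N$, $k_0$ and $\kappa$.

In Section 4, condition (A2) was used only to obtain (3.2) and the $m$-th intermediate sum. Since $r\ge1$, the latter is now supplied by (1.4), with $a_{mj}=\beta_j/\beta_m$. The rest of the proof is unchanged. $\square$
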